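\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Weyl's law for the weighted \MakeLowercase{$p$}-Laplacian]{A necessary and sufficient condition for Weyl's law for the weighted \MakeLowercase{$p$}-Laplacian}
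\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variational Dirichlet eigenvalues of
\[
-\operatorname{div}\big(L(x)|\nabla u|^{p-2}\nabla u\big)=\lambda K(x)|u|^{p-2}u
\]
in an arbitrary open subset of $\R^N$, assuming only that $L$, $L^{-1/(p-1)}$ and $K$ are locally integrable. For $K\ge0$ we prove that their counting function obeys Weyl's law $\cN(\lambda)\sim c\lambda^{N/p}\int (K/L)^{N/p}$ if and only if a capacitary defect of the weights vanishes. The defect bounds the excess over the Weyl term from above and from below, and its vanishing remains sufficient when $K$ changes sign. Matrix weights are allowed, so for $p=2$ the criterion covers nonuniformly elliptic symmetric operators in divergence form. We also show that every two-weight Sobolev inequality implies a Cwikel--Lieb--Rozenblum bound for these eigenvalues.
\end{abstract}

\maketitle

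\section{Introduction and main results}

This paper concerns the large variational eigenvalues of the problem
\begin{equation}\label{problem}
\begin{cases}
-\operatorname{div}\big(|M(x)\nabla u|^{p-2}M(x)^2\nabla u\big)=\lambda K(x)|u|^{p-2}u\quad\text{in }\Omega,\\
u=0\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is any open set, $N\ge2$, $1<p<\infty$, the measurable matrix $M$ is symmetric and positive definite a.e., and $K$ may change sign. With $p':=\frac p{p-1}$, our only standing assumption is
\begin{itemize}
\item[(H)] $|M|^p$, $|M^{-1}|^{p'}$ and $K$ belong to $L^1_\loc(\Omega)$.
\end{itemize}
The choice $M=L^{1/p}\mathrm{Id}$ gives the weighted $p$-Laplacian $\operatorname{div}(L|\nabla u|^{p-2}\nabla u)$. The choice $p=2$ gives the linear operator with coefficient matrix $M^2$.

Dr\'abek, Ho and Sarkar \cite{DHS} studied the weighted $p$-Laplacian in $\{R_1<|x|<R_2\}$, $0<R_1<R_2\le\infty$, for $L\in L^1_\loc$ under the Hardy type condition
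\begin{itemize}
\item[(A)] $L(x)\ge v(|x|)$ and $|K(x)|\le w(|x|)$, where $v,w>0$, $v^{1-p'},w\in L^1_\loc(R_1,R_2)$ and, with $\rho(r)=r^{N-1}v(r)$,
\[
\int_{R_1}^{R_2}\min\Big\{\int_{R_1}^r\rho^{1-p'},\int_r^{R_2}\rho^{1-p'}\Big\}^{p-1}r^{N-1}w(r)\,dr<\infty.
\]
\end{itemize}
This condition implies (H). Under an additional local assumption on $L$ they obtained a compact embedding and a simple principal eigenvalue. We ask how the weights govern the whole sequence of variational eigenvalues. If $\cN(\lambda)$ counts those below $\lambda$, then scaling suggests that
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)=cW,\qquad W:=\int_\Omega\frac{K_+^{N/p}}{\det M}\,dx,
\end{equation}
with $c$ independent of $\Omega$, $M$ and $K$. We say that \emph{Weyl's law holds} if $W<\infty$ and \eqref{weyl} is true.

For $p=2$, sufficient conditions for \eqref{weyl} with nonsmooth or degenerate coefficients go back to Birman and Solomyak \cite{BS1,BS2}, Rozenblum \cite{Ro} and Tashchiyan \cite{Ta}. Some condition is needed. Strong degeneration changes the order of growth \cite{VS}, and the law can fail even when $W$ is finite \cite{BL}.

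For $p\ne2$ and constant weights, the order of growth was found in \cite{GP,Fr}, and Friedlander \cite{Fr} conjectured \eqref{weyl}. Mazurowski \cite{Mz} proved it for the eigenvalues defined by the cohomological index. Bobkov \cite{Bo1} proved it for those of Dr\'abek and Robinson, and recorded the case of the Krasnosel'skii genus as open. The one-dimensional weighted problem was treated in \cite{FBP}.

We determine exactly when Weyl's law holds for $K\ge0$, under (H) alone and for all three sequences. To our knowledge, no necessary and sufficient condition for general weights $M$ has appeared before, even for $p=2$.

Let $\Lip_c(\Omega)$ be the space of Lipschitz functions with compact support in $\Omega$, and put
\[
E(u):=\int_\Omega|M\nabla u|^p\,dx,\qquad J_\lambda(u):=E(u)-\lambda\int_\Omega K|u|^p\,dx.
\]
Throughout, $i$ is one of three indices of symmetric sets: the Krasnosel'skii genus, the cohomological index \cite{FR}, or the cogenus, which yields the eigenvalues of \cite{DR}. The cogenus of $S$ is the largest $k$ for which there is an odd continuous map $\mathbb S^{k-1}\to S$. Define
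\[
\lambda_k:=\inf_{i(S)\ge k}\ \max_{u\in S}E(u),\qquad \cN(\lambda):=\#\{k:\lambda_k<\lambda\},
\]
where $S$ runs over the compact symmetric subsets of $\{u:\int K|u|^p=1\}$ that lie in finite-dimensional subspaces of $\Lip_c(\Omega)$. These are the usual variational eigenvalues whenever the energy space embeds compactly in $L^p(\Omega;|K|)$; see Remark~\ref{rem:eigen}.

A \emph{condenser} is a pair $(F,O)$ with $F\subset O\subset\Omega$, $F$ compact and $O$ open. Its capacity is $\capa(F,O):=\inf\{E(\varphi):\varphi\in\Lip_c(O),\ \varphi=1\text{ on }F\}$.

\begin{definition}
For a measurable set $A\subset\Omega$, let $\nu(\lambda;A)$ be the supremum of the number of condensers $(F_j,O_j)$ with pairwise disjoint $O_j$ and
\[
\capa(F_j,O_j)<\lambda\int_{F_j\cap A}K_+\,dx.
\]
Write $\nu(\lambda):=\nu(\lambda;\Omega)$. The \emph{capacitary defect} of $(M,K)$ is
\[
\fd:=\sup_{(A_j)}\ \lim_{j\to\infty}\ \limsup_{\lambda\to\infty}\lambda^{-N/p}\nu(\lambda;A_j)\in[0,\infty],
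\]
where $(A_j)$ runs over all decreasing sequences of measurable subsets of $\Omega$ whose intersection has measure zero.
\end{definition}

Thus $\fd$ detects concentration of condensers near the boundary, near infinity, or near a null set inside $\Omega$. The following theorem is our main result.

\begin{theorem}[The Weyl term and its excess]\label{thm:main}
There are constants $c=c(N,p,i)>0$ and $C=C(N,p)>0$ such that the following statements are true whenever $\mathrm{(H)}$ holds.
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)\ge cW$.
\item[(ii)] If $\fd<\infty$, then $W<\infty$ and, with $\theta:=\frac p{N+p}$,
\[
\limsup_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)\le\big((cW)^\theta+(C\fd)^\theta\big)^{1/\theta}.
\]
\item[(iii)] If $K\ge0$, then $\displaystyle\limsup_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)\ge cW+\fd/C$.
\end{itemize}
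In particular, Weyl's law holds if $\fd=0$. For $K\ge0$ it holds if and only if $\fd=0$.
\end{theorem}

The condition $\fd=0$ is preserved when $M$ increases, when $K$ decreases, and when either weight is multiplied by a positive constant. Hence the exact asymptotic formula passes from one pair of weights to every pair that it dominates.

\begin{corollary}[Comparison principle]
Let $(M_0,K_0)$ and $(M,K)$ satisfy $\mathrm{(H)}$, with $K_0\ge0$. Suppose that for some $b>0$ we have $|M_0\xi|\le b|M\xi|$ for all $\xi\in\R^N$ and $K\le bK_0$, a.e. in $\Omega$. If Weyl's law holds for $(M_0,K_0)$, then it holds for $(M,K)$.
\end{corollary}

Under (A), for example, it suffices to check the radial pair $(v,w)$.

The proof of Theorem~\ref{thm:main} requires an upper bound for $\cN$ in terms of $\nu$ that uses no doubling property and no Poincar\'e inequality for the weights.

\begin{theorem}[Capacitary estimate]\label{thm:cap}
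Under $\mathrm{(H)}$, for all $\kappa,\lambda>0$,
\[
\cN(\lambda)\le C(p,\kappa)\sup_{t\ge1}t^{-\kappa}\nu(t\lambda).
\]
If $K\ge0$, then also $\nu(\lambda)\le\cN(\lambda)$.
\end{theorem}

\begin{corollary}[Cwikel--Lieb--Rozenblum bound]\label{cor:clr}
Let $\mathrm{(H)}$ hold. Suppose that for some $q>p$, some weight $\sigma>0$ and some $S>0$,
\[
\Big(\int_\Omega\sigma|u|^q\,dx\Big)^{p/q}\le S\,E(u)\qquad\text{for all }u\in\Lip_c(\Omega).
\]
Then, with $\kappa:=\frac q{q-p}$,
\[
\cN(\lambda)\le C(p,q)(S\lambda)^\kappa\int_\Omega K_+^\kappa\sigma^{1-\kappa}\,dx\qquad\text{for all }\lambda>0.
\]
If $\kappa=N/p$ and the last integral is finite, then Weyl's law holds.
\end{corollary}

The capacitary description of the first eigenvalue is due to Maz'ya \cite{Ma}. Bounds for the Laplacian by counting disjoint cubes appear in \cite{KS}. On graphs, the $k$-th eigenvalue has been compared with $k$ disjoint sets or condensers, with constants depending on $k$; see \cite{LOT,HI}. For $p=2$, Corollary~\ref{cor:clr} is known from heat kernel arguments \cite{LY,LS,GY}.

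We borrow three ideas. Bracketing of nonlinear spectra by cubes comes from \cite{Gr,Fr,LMN,Mz}. Splitting a weight into a regular part and a spectrally small part, and bounding entropy by piecewise constant approximation, come from Birman and Solomyak \cite{BS2}. Localizing in the image of a family of test functions comes from \cite{LOT}.

Our results concern only variational eigenvalues, which for $p\ne2$ need not exhaust the spectrum \cite{Bo2}. For $p=2$, $c$ is the classical Weyl constant. For $p\ne2$ we neither compute $c$ nor decide whether it depends on $i$.

Section~\ref{sec:forms} sets up a comparison of functionals and treats cubes. Section~\ref{sec:cap} contains the proofs of Theorem~\ref{thm:cap} and Corollary~\ref{cor:clr}, and Section~\ref{sec:asy} that of Theorem~\ref{thm:main}. In Section~\ref{sec:app} we test the criterion on explicit weights, including radial ones.

\section{Comparison of functionals}\label{sec:forms}

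By a \emph{form} we mean an even, positively $p$-homogeneous function $J$ on a real vector space that is continuous on finite-dimensional subspaces. Let $i(J)$ be the supremum of $i(S)$ over the compact symmetric sets $S\subset\{J<0\}$ lying in finite-dimensional subspaces. Normalizing the elements of $S$ shows that
\[
\cN(\lambda)=i(J_\lambda).
\]
We write $(J\oplus J')(u,u'):=J(u)+J'(u')$, and $J^{\oplus m}$ for the sum of $m$ copies.

\begin{definition}
Let $J$ and $J'$ be forms on $X$ and $X'$. We write $J\preceq J'$ if for every finite-dimensional subspace $Y\subset X$ there are a finite-dimensional subspace $Y'\subset X'$ and an odd continuous map $T:Y\to Y'$ such that $J'(Tu)\le J(u)$ on $Y$.
\end{definition}

This relation is transitive, is compatible with $\oplus$, and is unaffected when a form is multiplied by a positive constant. It implies $i(J)\le i(J')$, because an odd continuous map cannot decrease any of the three indices. If $J\ge\sum_lJ_l\circ T_l$ with linear maps $T_l$, then $J\preceq\bigoplus_lJ_l$.

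For the genus and the cohomological index,
\begin{equation}\label{subadd}
i(J\oplus J')\le i(J)+i(J').
\end{equation}
Indeed, a compact symmetric subset of $\{J\oplus J'<0\}$ is the union of its closed parts where $J(u)\le J'(u')$ and where $J(u)\ge J'(u')$. These parts project into $\{J<0\}$ and $\{J'<0\}$, and both indices are subadditive under unions \cite{FR,PAO}. For the cogenus the reverse of \eqref{subadd} holds: two odd maps $f,g$ on spheres combine to give the odd map $(x,y)\mapsto(|x|f(x/|x|),|y|g(y/|y|))$.

\begin{remark}\label{rem:eigen}
Suppose that the completion of $\Lip_c(\Omega)$ in the norm $E^{1/p}$ embeds compactly in $L^p(\Omega;|K|)$, as in \cite[Theorem 2.3]{DHS}. Any compact symmetric subset of $\{\int K|u|^p=1\}$ in this completion can be moved into a finite-dimensional subspace of $\Lip_c(\Omega)$ by an odd continuous map arbitrarily close to the identity. One uses a partition of unity associated with a finite symmetric net and then normalizes. Hence the $\lambda_k$ are the usual minimax values, and the finite ones are eigenvalues of \eqref{problem} by Ljusternik--Schnirelmann theory. The proofs below do not use this fact.
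\end{remark}

We need three model forms. Let $\sI_k(\xi):=-\sum_{j=1}^k|\xi_j|^p$ on $\R^k$, so that $i(\sI_k)=k$. For an open cube $Q$ of volume $V$, let $\sD_V$ and $\sF_V$ be the form
\[
\int_Q\big(|\nabla u|^p-|u|^p\big)\,dx
\]
on $\Lip_c(Q)$ and on $\Lip(Q)$, respectively. For $V\le0$, let $\sD_V$ be the form on the zero space. Extension by zero and restriction to subcubes give
\begin{equation}\label{bracket}
\sD_V\preceq\sD_{V'}\quad(V\le V'),\qquad \sD_V^{\oplus m^N}\preceq\sD_{m^NV}\preceq\sF_V^{\oplus m^N}.
\end{equation}
There are $c_0,C_0>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{rough}
\sI_{\lceil c_0V\rceil}\preceq\sD_V\preceq\sI_{\lfloor C_0V\rfloor}\qquad\text{for }V\ge C_0.
\end{equation}
For the first relation, use disjoint translates of one function on which the form is negative. For the second, divide $Q$ into cubes of side comparable to a small constant. Poincar\'e's inequality then gives $\|u\|_p^p\le\|\nabla u\|_p^p+\sum_j|\ell_j(u)|^p$, where the $\ell_j(u)$ are multiples of the means of $u$ over these cubes.

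A \emph{block of volume $V$} is a restriction $\sB$ of $\sD_V$ to a finite-dimensional subspace such that $\sI_{\lceil c_0V\rceil}\preceq\sB$. We shall often use the inequality
\begin{equation}\label{young}
|a+b|^p\le(1+\gamma)|a|^p+C_\gamma|b|^p\qquad(\gamma>0).
\end{equation}

\begin{lemma}\label{lem:block}
Let $\tau\in(0,1)$. For every sufficiently large $V$ there is a block $\sB$ of volume $(1+\tau)V$ such that $\sF_V\preceq\sB\oplus\sI_{\lfloor\tau V\rfloor}$.
\end{lemma}

\begin{proof}
Let $|Q|=V$ and $s:=(1+\tau)^{p/N}=:(1+\gamma)^4$. Put $\eta(x):=\min\{1,(\operatorname{dist}(x,\partial Q)-1)_+\}$, and let $Q'\subset Q$ be the layer where $\eta<1$. Let $P_h$ be averaging over the cubes of a grid of mesh $h$ that divides $Q$, and let $\phi_\delta$ be a standard mollifier. For $u\in\Lip(Q)$ set
\[
w:=\eta u,\qquad Tu:=\phi_\delta*P_hw,
\]
where $\delta<\frac12$ and $\sqrt N\,h\le\delta^2$. Then $T$ is a linear map of finite rank into $\Lip_c(Q)$. Since $\|w-P_hw\|_p\le Ch\|\nabla w\|_p$, we have
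\[
\|\nabla Tu\|_p\le(1+C\delta)\|\nabla w\|_p,\qquad\|w-Tu\|_p\le C\delta\|\nabla w\|_p.
\]
For $\delta$ small, independently of $V$, \eqref{young} yields
\begin{align*}
\|\nabla Tu\|_p^p-s\|Tu\|_p^p&\le(1+\gamma)\|\nabla w\|_p^p-(1+\gamma)^3\|w\|_p^p\\
&\le(1+\gamma)^2\|\nabla u\|_p^p-(1+\gamma)^3\|u\|_p^p+C_\tau\int_{Q'}|u|^p\,dx.
\end{align*}
Take $h\in[h_0/2,h_0]$ with $h_0$ small, again independently of $V$. Poincar\'e's inequality on the grid cubes meeting $Q'$ bounds the last term by $\gamma\|\nabla u\|_p^p+\sum_{j=1}^k|\ell_j(u)|^p$, with linear functionals $\ell_j$ and $k\le C_\tau'V^{1-1/N}$. Therefore
\[
\|\nabla Tu\|_p^p-s\|Tu\|_p^p-\sum_{j=1}^k|\ell_j(u)|^p\le(1+\gamma)^3\sF_V(u).
\]
Dilation by $s^{1/p}$ turns $\|\nabla\cdot\|_p^p-s\|\cdot\|_p^p$ into a positive multiple of $\sD_{(1+\tau)V}$. We obtain $\sB$ by restricting this form to the span of the dilated range of $T$ and the translates used in \eqref{rough}. Finally, $k\le\tau V$ for large $V$.
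\end{proof}

The next lemma reassembles many small cubes into one large cube. It lets us treat the three indices together.

\begin{lemma}\label{lem:assemble}
There are $c_1,C_1>0$, depending only on $N$ and $p$, with the following property. For $\epsilon\in(0,1)$ and every sufficiently large $V$, there are a block $\sB$ of volume $V$ and a constant $C_*$ such that, for all integers $m,k\ge0$,
\begin{align}
\sF_V^{\oplus m}\oplus\sI_k&\preceq\sD_{(1+\epsilon)mV+C_1k+C_*},\label{up}\\
\sD_{(1-\epsilon)mV+c_1k-C_*}&\preceq\sB^{\oplus m}\oplus\sI_k.\label{down}
\end{align}
Moreover, the limit $c:=\lim_{V\to\infty}i(\sD_V)/V$ exists and lies in $[c_0,C_0]$.
\end{lemma}

\begin{proof}
Let $\tau$ be small in terms of $\epsilon$, $N$ and $p$. Note that $\lceil x^{1/N}\rceil^N\le(1+\tau)x+C_\tau$ for $x\ge0$.

With $V':=(1+\tau)V$, Lemma~\ref{lem:block} and \eqref{rough} give
\[
\sF_V^{\oplus m}\oplus\sI_k\preceq\sD_{V'}^{\oplus m'},\qquad m':=m+\Big\lceil\frac{\tau mV+k}{c_0V'}\Big\rceil.
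\]
Now \eqref{bracket} implies \eqref{up} with $C_1=2/c_0$.

Next apply Lemma~\ref{lem:block} with $V'':=V/(1+\tau)$ to obtain a block $\sB$ of volume $V$. For $t>0$ and $l:=\lceil(t/V'')^{1/N}\rceil^N\le(1+\tau)^2t/V+C_\tau$,
\[
\sD_t\preceq\sF_{V''}^{\oplus l}\preceq\sB^{\oplus l}\oplus\sI_{l\lfloor\tau V''\rfloor}\preceq\sB^{\oplus(l+\lceil\tau l/c_0\rceil)}.
\]
By \eqref{rough} we also have $\sB^{\oplus(m+\lfloor k/(C_0V)\rfloor)}\preceq\sB^{\oplus m}\oplus\sI_k$. Comparing the two numbers of blocks gives \eqref{down} with $c_1=1/(2C_0)$.

Let $c^-$ and $c^+$ be the lower and upper limits of $i(\sD_V)/V$. Both lie in $[c_0,C_0]$. If \eqref{subadd} holds, then \eqref{down} with $k=0$ and $m\to\infty$ shows that $(1-\epsilon)c^+\le i(\sD_V)/V$ for all large $V$. For the cogenus, \eqref{bracket} shows that $c^-\ge i(\sD_V)/V$ for all $V>0$. In either case $c^-=c^+$.
\end{proof}

This limit $c$ is the constant in Theorem~\ref{thm:main}.

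\section{The capacitary estimate}\label{sec:cap}

Call $\varphi\in\Lip_c(\Omega)$ \emph{$(\lambda,A)$-heavy} if $0\le\varphi\le1$ and
\[
E(\varphi)<\lambda\int_{A\cap\{\varphi=1\}}K_+\,dx.
\]
Then $\nu(\lambda;A)$ is the supremum of the number of $(\lambda,A)$-heavy functions with pairwise disjoint sets $\{\varphi>0\}$. To pass from such a function to the condenser $(\{\varphi=1\},\{\varphi>0\})$, use the test function $(\varphi-\tau)_+/(1-\tau)$ with small $\tau$.

In the next two statements we assume that $K\ge0$, fix $\kappa,\lambda>0$, and suppose that
\[
\nu^*:=\sup_{t\ge1}t^{-\kappa}\nu(t\lambda)<\infty.
\]
We write $|\cdot|_p$ for the $\ell^p$ norm on $\R^n$. It is essential that the bound in the following lemma does not depend on $n$.

\begin{lemma}\label{lem:cover}
Let $\delta\in(0,1)$, and let $U=(u_1,\dots,u_n)\in\Lip_c(\Omega)^n$ satisfy $\int K|U|_p^p=1$ and $\sum_aE(u_a)\le\lambda$. Then there is a set $Z\subset\R^n\setminus\{0\}$ with $1\le\#Z\le C(p,\kappa,\delta)\nu^*$ such that the integral of $K|U|_p^p$ over
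\[
\big\{x:\ |U(x)-z|_p>\delta|U(x)|_p\text{ for all }z\in Z\big\}
\]
is at most $\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Condensers from balls.} Adding a zero component if necessary, assume $n\ge2$. On $\R^n\setminus\{0\}$ we use the length metric $d$ with line element $|dy|_p/|y|_p$, and we denote its open balls by $B(z,r)$. Then
\begin{equation}\label{metric}
|y|_p\le e^{d(y,z)}|z|_p,\qquad|y-z|_p\le(e^{d(y,z)}-1)|y|_p.
\end{equation}
Let $\mu$ and $\omega$ be the images under $U$ of the measures $K|U|_p^p\,dx$ and $\sum_a|M\nabla u_a|^p\,dx$ on $\{U\ne0\}$. Their total masses are $1$ and at most $\lambda$.

For $z\ne0$ and $0<r\le\frac15$, put $\varphi:=\min\{1,(2-d(U,z)/r)_+\}$, with $\varphi=0$ where $U=0$. Then $\varphi\in\Lip_c(\Omega)$ and $\{\varphi>0\}=U^{-1}(B(z,2r))$. Differentiation in the directions $M(x)\xi$, $|\xi|=1$, shows that
\[
|M\nabla\varphi|^p\le(r|U|_p)^{-p}\sum_a|M\nabla u_a|^p\qquad\text{a.e. on }\{\varphi>0\}.
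\]
By \eqref{metric},
\[
E(\varphi)\le\Big(\frac{e^{2r}}{r|z|_p}\Big)^p\omega(B(z,2r)),\qquad\int_{\{\varphi=1\}}K\,dx\ge\frac{\mu(B(z,r))}{(e^r|z|_p)^p}.
\]
Since $e^{3r}<2$, we conclude that for any $\Lambda>0$,
\begin{equation}\label{heavy}
\omega(B(z,2r))<\Lambda\,\mu(B(z,r))\quad\Longrightarrow\quad\varphi\text{ is }\big((2/r)^p\Lambda,\Omega\big)\text{-heavy}.
\end{equation}

\textbf{Step 2: A recursion from fine to coarse scales.} For $j\ge0$ let
\[
r_j:=9^{-j}\delta/5,\qquad T_j:=2^{j+1},\qquad\Lambda_j:=2^{j+2}T_j\lambda/\delta,\qquad t_j:=(2/r_{j+1})^p\Lambda_j/\lambda.
\]
Fix a compact subset of $\R^n\setminus\{0\}$ of $\mu$-measure at least $1-\delta/2$. For a large integer $m$, cover it by balls of radius $r_m$ whose set of centres $Z_m$ satisfies $\#Z_m\le C'9^{nm}$. Here $C'$ may depend on $U$ and $\delta$, but not on $m$. We construct $Z_{m-1},\dots,Z_0$ in turn.

Suppose that $Z_{j+1}$ is given, and write $r=r_{j+1}$. Call $z\in Z_{j+1}$ \emph{crowded} if $B(z,4r)$ contains more than $T_j$ points of $Z_{j+1}$. Choose a maximal set of crowded points with mutual distances at least $8r$. Their balls of radius $4r$ are disjoint, so at most $\#Z_{j+1}/T_j$ points are chosen. Their balls of radius $9r=r_j$ cover $B(z,r)$ for every crowded $z$.

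If $z$ is not crowded, then $B(z,2r)$ meets at most $T_j$ of the balls $B(z',2r)$, $z'\in Z_{j+1}$, itself included. Discard the uncrowded points with $\omega(B(z,2r))\ge\Lambda_j\mu(B(z,r))$. Their balls $B(z,r)$ have total $\mu$-measure at most
\[
T_j\lambda/\Lambda_j=2^{-j-2}\delta.
\]
Among the remaining uncrowded points, a greedy choice selects a fraction at least $1/T_j$ whose balls $B(z,2r)$ are pairwise disjoint. By \eqref{heavy}, at most $T_j\nu(t_j\lambda)$ uncrowded points remain.

Let $Z_j$ consist of these remaining points and the chosen crowded points. Since $t_j\ge1$,
\begin{equation}\label{recursion}
\#Z_j\le T_j^{-1}\#Z_{j+1}+T_jt_j^\kappa\nu^*.
\end{equation}

\textbf{Step 3: Conclusion.} Summing the discarded masses, we see that the balls $B(z,r_0)$, $z\in Z_0$, cover a set of $\mu$-measure at least $1-\delta$. In particular, $\#Z_0\ge1$. Iteration of \eqref{recursion} gives
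\[
\#Z_0\le C'9^{nm}2^{-m(m+1)/2}+\nu^*\sum_{j\ge0}2^{-j(j+1)/2}T_jt_j^\kappa.
\]
The first term is less than $\frac12$ for large $m$. Since $T_jt_j^\kappa$ grows geometrically, the series converges, and its sum depends only on $p,\kappa,\delta$. By \eqref{metric} and $e^{r_0}-1\le\delta$, the set $Z=Z_0$ has the required properties.
\end{proof}

We next use two classical results. First, the Mazur map $\Phi(u)=|u|^{p/2}\operatorname{sgn}u$ from the unit sphere of $L^p$ to that of $L^2$ is uniformly continuous, with a modulus depending only on $p$ \cite[Theorem 9.1]{BeL}. Second, for any $m\ge2$ points of a Hilbert space there is a linear map $\Theta$ into $\R^k$, $k\le C\log m$, such that $\|x-y\|\le|\Theta x-\Theta y|\le2\|x-y\|$ for all pairs of these points \cite{JL}.

\begin{proposition}\label{prop:cap}
We have $J_\lambda\preceq\sI_k$ for some $k\le C(p,\kappa)\nu^*$.
\end{proposition}

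\begin{proof}
Let $\|\cdot\|$ be the norm of $L^p(\Omega;K)$, and let
\[
\Sigma:=\{u\in\Lip_c(\Omega):\|u\|=1,\ E(u)<\lambda\}.
\]
If $\Sigma$ is empty, take $k=0$. Otherwise choose $\alpha=\alpha(p)\in(0,1)$ such that $\Phi$ maps unit vectors at distance less than $\alpha$ to vectors at distance less than $\frac15$.

Suppose that $u_1,\dots,u_n\in\Sigma$ have mutual distances at least $\alpha$. Apply Lemma~\ref{lem:cover} to $n^{-1/p}(u_1,\dots,u_n)$ with $4\delta=(\alpha/4)^p$. It yields $\#Z$ disjoint measurable sets, and linear combinations $u_a'$ of their indicator functions, such that
\[
\sum_a\|u_a-u_a'\|^p\le(\delta^p+\delta)n\le2\delta n.
\]
Thus $\|u_a-u_a'\|\le\alpha/4$ for at least half of the indices. The corresponding $u_a'$ have mutual distances at least $\alpha/2$, and they lie in the ball of radius $2$ of a normed space of dimension at most $\#Z$. Comparison of volumes gives $n\le2(1+8/\alpha)^{\#Z}$. Hence $\log(2n+1)\le C\nu^*$.

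We may therefore take the family $u_1,\dots,u_n$ maximal. Choose $\Theta$ as above for the points $0,\pm\Phi(u_1),\dots,\pm\Phi(u_n)$, so that $k\le C\nu^*$. For $u\in\Sigma$ put
\[
f(u):=\sum_a\big[(\alpha-\|u-u_a\|)_+-(\alpha-\|u+u_a\|)_+\big]\Theta\Phi(u_a).
\]
The map $f$ is odd and continuous. By maximality, $f(u)$ is a nonempty sum of positive multiples of vectors $\pm\Theta\Phi(u_a)$. The vectors that occur have length at least $1$ and mutual distances at most $\frac45$. Hence $f(u)\ne0$.

Define $Tu:=0$ if $J_\lambda(u)\ge0$, and otherwise
\[
Tu:=|J_\lambda(u)|^{1/p}\frac{f(u/\|u\|)}{|f(u/\|u\|)|_p}.
\]
Then $T$ is odd and continuous on finite-dimensional subspaces, and $\sI_k(Tu)=\min\{J_\lambda(u),0\}\le J_\lambda(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Replacing $K$ by $K_+$ decreases $J_\lambda$, so the upper bound follows from Proposition~\ref{prop:cap}. If $K\ge0$, the span of $k$ disjoint $(\lambda,\Omega)$-heavy functions shows that $\sI_k\preceq J_\lambda$.
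\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clr}]
For any condenser, H\"older's inequality gives
\[
\int_{F\cap A}K_+\,dx\le\Big(\int_{F\cap A}K_+^\kappa\sigma^{1-\kappa}\,dx\Big)^{1/\kappa}S\capa(F,O).
\]
Thus each condenser counted by $\nu(\lambda;A)$ carries at least $(S\lambda)^{-\kappa}$ of the integral $\int_AK_+^\kappa\sigma^{1-\kappa}$. It follows that
\[
\nu(\lambda;A)\le(S\lambda)^\kappa\int_AK_+^\kappa\sigma^{1-\kappa}\,dx.
\]
Theorem~\ref{thm:cap} now gives the bound. If $\kappa=N/p$ and the integral over $\Omega$ is finite, then $\fd=0$ by dominated convergence, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The asymptotic estimates of the counting function}\label{sec:asy}

Fix a cube $Q$ of volume $V$. Given a constant positive definite matrix $G$ and $\lambda>0$, we tile $\R^N$ by translates of $\lambda^{-1/p}GQ$ and call them \emph{$(G,\lambda)$-cells}. Each has volume $\lambda^{-N/p}V\det G$. An affine change of variables transforms the integral of $|G\nabla u|^p-\lambda|u|^p$ over a cell into a positive multiple of $\sF_V$.

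For points $x_l$ with $K(x_l)>0$ we use the notation
\[
M_l:=M(x_l),\qquad K_l:=K(x_l),\qquad G_l:=K_l^{-1/p}M_l.
\]
Note that $1/\det G_l$ is the value at $x_l$ of the integrand of $W$.

\subsection{Estimates from above}
Call a compact set $\Gamma\subset\{K>0\}$ \emph{regular} if no point of $\Gamma$ has a dyadic rational coordinate, the restrictions of $M$, $M^{-1}$ and $K$ to $\Gamma$ are continuous, and
\begin{equation}\label{egorov}
\lim_{r\to0}\ \sup_{x\in\Gamma}\fint_{B(x,r)}|M^{-1}(y)-M^{-1}(x)|^{p'}\,dy=0.
\end{equation}
Balls are now Euclidean. By (H) and the theorems of Lebesgue, Lusin and Egorov, $\{K>0\}$ is, up to a null set, an increasing union of regular sets. Let $W_\Gamma$ be the integral of $K^{N/p}/\det M$ over $\Gamma$. It is finite for regular $\Gamma$.

\begin{lemma}\label{lem:upper}
Let $\Gamma$ be regular and $\epsilon,V>0$. For all large $\lambda$, the form $E(u)-\lambda\int_\Gamma K|u|^p$ is $\preceq\sF_V^{\oplus m}$ for some $m$ with $mV\le(W_\Gamma+\epsilon)\lambda^{N/p}$.
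\end{lemma}

\begin{proof}
Let $\tau\in(0,1)$. A fine dyadic grid splits $\Gamma$ into finitely many disjoint compact sets $\Gamma_l$, with points $x_l\in\Gamma_l$, such that
\[
|M_lM^{-1}|\le1+\tau\ \text{ and }\ K\le(1+\tau)K_l\ \text{ on }\Gamma_l,\qquad\sum_l\frac{|\Gamma_l|}{\det G_l}\le W_\Gamma+\tau.
\]
For a function $f$, write $f_r(x)$ for its mean over $B(x,r)$. Let $u\in\Lip_c(\Omega)$ and $g:=|M\nabla u|^p$, so that $\int g_r=E(u)$. For $x\in\Gamma$ and small $t$, H\"older's inequality and \eqref{egorov} give
\[
|u(x)-u_t(x)|\le\int_0^t\fint_{B(x,r)}|\nabla u|\,dy\,dr\le C_\Gamma\int_0^tg_r(x)^{1/p}\,dr.
\]
By Minkowski's inequality, $\int_\Gamma|u-u_t|^p\le C_\Gamma^pt^pE(u)$. Take $t=\delta\lambda^{-1/p}$, with $\delta$ small and independent of $\lambda$. Then \eqref{young} yields
\begin{equation}\label{mass}
\lambda\int_\Gamma K|u|^p\,dx\le(1+\tau)^2\lambda\sum_lK_l\int_{\Gamma_l}|u_t|^p\,dx+\tau E(u).
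\end{equation}

Put $a:=(1-\tau)(1+2\tau)^{-p}$ and $\lambda':=(1+\tau)^2\lambda/a$. Let $U_l$ be the union of the $(G_l,\lambda')$-cells meeting $\Gamma_l$. For large $\lambda$ the sets $U_l$ are pairwise disjoint, and $|U_l|\to|\Gamma_l|$ as $\lambda\to\infty$.

If $x\in U_l$, then $B(x,t)\subset B(x',Ct)$ for some $x'\in\Gamma_l$, with $C$ independent of $\lambda$. By \eqref{egorov}, for large $\lambda$ and all $x\in U_l$,
\[
|M_l\nabla u_t(x)|^p\le\Big(\fint_{B(x,t)}|M_lM^{-1}|^{p'}\,dy\Big)^{p-1}g_t(x)\le(1+2\tau)^pg_t(x).
\]
Integrating and using \eqref{mass}, we obtain
\[
E(u)-\lambda\int_\Gamma K|u|^p\,dx\ge a\sum_lK_l\int_{U_l}\big(|G_l\nabla u_t|^p-\lambda'|u_t|^p\big)\,dx.
\]
Since $u\mapsto u_t$ is linear, the form on the left is $\preceq\sF_V^{\oplus m}$, where $m$ is the total number of cells. Finally, $mV=(\lambda')^{N/p}\sum_l|U_l|/\det G_l$, which gives the assertion if $\tau$ is small enough.
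\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)}]
Let $\epsilon,s\in(0,1)$, and take $V$ as in Lemma~\ref{lem:assemble}. By the definition of $\fd$, there is a regular set $\Gamma$ such that $A:=\{K>0\}\setminus\Gamma$ satisfies $\nu(\lambda;A)\le(\fd+\epsilon)\lambda^{N/p}$ for all large $\lambda$. We have
\[
J_\lambda(u)\ge(1-s)\Big[E(u)-\frac\lambda{1-s}\int_\Gamma K|u|^p\,dx\Big]+s\Big[E(u)-\frac\lambda s\int_AK|u|^p\,dx\Big].
\]
Apply Lemma~\ref{lem:upper} to the first bracket. Apply Proposition~\ref{prop:cap} to the second, with the weight $K\mathbf 1_A$ and $\kappa=N/p$. For large $\lambda$ this gives $J_\lambda\preceq\sF_V^{\oplus m}\oplus\sI_k$, where
\[
mV\le(W_\Gamma+\epsilon)\Big(\frac\lambda{1-s}\Big)^{N/p},\qquad k\le C(\fd+\epsilon)\Big(\frac\lambda s\Big)^{N/p}.
\]
By \eqref{up} and the definition of $c$,
\[
\limsup_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)\le\frac{c(1+\epsilon)(W_\Gamma+\epsilon)}{(1-s)^{N/p}}+\frac{C(\fd+\epsilon)}{s^{N/p}}.
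\]
The right-hand side is finite, so $W<\infty$ by part (i), which is proved independently below. Now use $W_\Gamma\le W$, let $\epsilon\to0$, and take the infimum over $s$.
\end{proof}

\subsection{Estimates from below}
The Weyl term will come from blocks placed in small cells. The condensers responsible for $\fd$ may pass through the same cells, and we must show that the two contributions still add up. The first lemma does so when the condensers occupy little volume. The second reduces the general case to this one.

\begin{lemma}\label{lem:lower}
Let $\sB$ be a block of volume $V$, and let $W'<W$ be a real number. There are a finite union $D\subset\Omega$ of disjoint closed cubes and a number $\eta>0$ such that the following holds for all large $\lambda$. Let $\psi_1,\dots,\psi_k\in\Lip_c(\Omega)$ have pairwise disjoint sets $\{\psi_j\ne0\}$ with union $S$, and suppose that
\begin{equation}\label{psi}
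|S\cap D|\le\eta,\qquad E(\psi_j)<4^{-p}\lambda\int_\Omega K|\psi_j|^p\,dx\quad(1\le j\le k).
\end{equation}
If $k=0$ or $K\ge0$, then $\sB^{\oplus m}\oplus\sI_k\preceq J_\lambda$ for some $m$ with $mV\ge W'\lambda^{N/p}$.
\end{lemma}

\begin{proof}
Choose $W''\in(W',W)$ and $\tau\in(0,\frac12)$ with $(1-2\tau)(1+\tau)^{-N/p}W''>W'$. The space on which $\sB$ is defined is finite-dimensional, so its elements satisfy
\begin{equation}\label{inverse}
\big\||\nabla w|^p+2|w|^p\big\|_{L^\infty(Q)}\le C_{\sB}\fint_Q|w|^p\,dx.
\end{equation}
Put $\gamma:=\tau^2/(2^{p+1}C_{\sB})$.

Apply Lebesgue's differentiation theorem to $M$, to $K$ and to a bounded truncation of the integrand of $W$, and then apply Vitali's covering theorem. We obtain finitely many disjoint closed cubes $D_l\subset\Omega$, with centres $x_l\in\{K>0\}$, such that
\[
\sum_l\frac{|D_l|}{\det G_l}>W'',\qquad\fint_{D_l}\Big[\big(|MM_l^{-1}|^p-1\big)_++\Big|\frac K{K_l}-1\Big|\Big]dx\le\gamma.
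\]
If $W=0$, no cubes are needed. Let $D:=\bigcup_lD_l$, and set
\[
f_l:=\big(|MM_l^{-1}|^p-1\big)_++\Big|\frac K{K_l}-1\Big|+\mathbf 1_S\Big(|MM_l^{-1}|^p+\frac{|K|}{K_l}\Big).
\]
By absolute continuity of the integral, there is $\eta>0$ such that $|S\cap D|\le\eta$ implies $\fint_{D_l}f_l\le2\gamma$ for every $l$.

Let $\lambda':=\lambda/(1+\tau)$. Call a $(G_l,\lambda')$-cell contained in $D_l$ \emph{good} if the mean of $f_l$ over it is at most $2\gamma/\tau$. By Chebyshev's inequality, for large $\lambda$ the good cells fill at least the fraction $1-2\tau$ of each $D_l$. Hence their total number $m$ satisfies $mV\ge W'\lambda^{N/p}$.

Let $w$ be any function obtained by transplanting an element of the space of $\sB$ into each good cell, and let $\psi:=\sum_j\xi_j\psi_j$. Outside $S$ we have $\psi=0$, and $\nabla\psi=0$ a.e. On $S$ we use
\[
|M\nabla(w+\psi)|^p\le2^p|M\nabla w|^p+2^p|M\nabla\psi|^p,\qquad|w+\psi|^p\ge2^{-p}|\psi|^p-|w|^p.
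\]
Since $K\ge0$ on $S$, it follows that
\begin{equation}\label{superpose}
\begin{split}
J_\lambda(w+\psi)\le{}&J_\lambda(w)+2^p\int_S\big(|M\nabla w|^p+\lambda K|w|^p\big)\,dx\\
&+\sum_j|\xi_j|^p\Big(2^pE(\psi_j)-2^{-p}\lambda\int_\Omega K|\psi_j|^p\,dx\Big).
\end{split}
\end{equation}
The coefficients of $|\xi_j|^p$ are negative by \eqref{psi}. A good cell $R\subset D_l$ contributes to the first two terms on the right at most
\[
K_l\int_R\big(|G_l\nabla w|^p-\lambda|w|^p\big)\,dx+2^pK_l\int_Rf_l\big(|G_l\nabla w|^p+\lambda|w|^p\big)\,dx.
\]
By \eqref{inverse} and the choice of $\gamma$, the second summand is at most $\tau\lambda'K_l\int_R|w|^p$. The contribution of $R$ is therefore at most $K_l\int_R(|G_l\nabla w|^p-\lambda'|w|^p)$, which is a positive multiple of $\sB$ after the change of variables. Thus \eqref{superpose} shows that $\sB^{\oplus m}\oplus\sI_k\preceq J_\lambda$.
\end{proof}

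\begin{lemma}\label{lem:thin}
Let $K\ge0$, $0<\beta<\fd$ and $\eta>0$, and let $D\subset\Omega$ be a finite union of disjoint closed cubes. Then, along a sequence $\lambda\to\infty$, there are $k\ge c_2\beta\lambda^{N/p}$ functions $\psi_j\in\Lip_c(\Omega)$ with pairwise disjoint sets $\{\psi_j\ne0\}$ that satisfy \eqref{psi}. Here $c_2>0$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\Lip_c(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $D$. Put $D':=\operatorname{supp}\zeta$ and
\[
h:=1+|M^{-1}|^{p'}+|M\nabla\zeta|^p,\qquad C_D:=4\int_{D'}h\,dx<\infty.
\]
Let $\delta>0$, to be chosen below. Since $\beta<\fd$, there is a measurable set $A$ with
\[
\int_{A\cap D'}K\,dx\le\frac\delta8,\qquad\limsup_{\Lambda\to\infty}\Lambda^{-N/p}\nu(\Lambda;A)>\beta.
\]
Along a sequence $\Lambda\to\infty$ we therefore have $n:=\lceil\beta\Lambda^{N/p}\rceil$ functions $\varphi_j$ that are $(\Lambda,A)$-heavy and have pairwise disjoint sets $O_j:=\{\varphi_j>0\}$. Put
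\[
m_j:=\int_{A\cap\{\varphi_j=1\}}K\,dx,\qquad\text{so that}\quad E(\varphi_j)<\Lambda m_j.
\]
By disjointness, at least $n/2$ of the indices satisfy both
\begin{equation}\label{typical}
\int_{O_j\cap A\cap D'}K\,dx\le\frac\delta{2n}\qquad\text{and}\qquad\int_{O_j\cap D'}h\,dx\le\frac{C_D}n.
\end{equation}
We keep only these indices and distinguish two cases.

\textbf{Case 1: $m_j\ge\delta/n$.} Here the mass is large enough to pay for cutting $\varphi_j$ away from $D$. Let $\psi_j:=(\varphi_j-\zeta)_+$. This function vanishes on $D$ and equals $1$ on $\{\varphi_j=1\}\setminus D'$. Hence $\int K\psi_j^p\ge m_j/2$ by \eqref{typical}. As soon as $\Lambda\delta\ge C_D$,
\[
E(\psi_j)<2^p\Big(\Lambda m_j+\frac{C_D}n\Big)\le2^{p+1}\Lambda m_j\le2^{p+2}\Lambda\int_\Omega K\psi_j^p\,dx.
\]

\textbf{Case 2: $m_j<\delta/n$.} Here the energy is so small that $\{\varphi_j>\frac12\}$ occupies little of $D$. Let $\psi_j:=(2\varphi_j-1)_+$, so that $E(\psi_j)<2^p\Lambda\int K\psi_j^p$. By H\"older's inequality and \eqref{typical},
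\[
\int_D|\nabla\varphi_j|\,dx\le E(\varphi_j)^{1/p}\Big(\frac{C_D}n\Big)^{1/p'}\le C_D^{1/p'}\frac{(\delta\Lambda)^{1/p}}n.
\]
Moreover, $|O_j\cap D|\le C_D/n$. For large $n$, the function $\varphi_j$ thus vanishes on at least half of each cube of $D$. The Sobolev--Poincar\'e inequality in $W^{1,1}$ on these cubes, together with $\Lambda^{N/p}\le n/\beta$, gives
\[
|D\cap\{\psi_j>0\}|\le C'\Big(\frac{(\delta\Lambda)^{1/p}}n\Big)^{\frac N{N-1}}\le\frac{C''}n\,\delta^{\frac N{p(N-1)}}.
\]
The constant $C''$ does not depend on $\delta$, $A$, $\Lambda$ or $j$.

Choose $\delta$ so that $C''\delta^{N/(p(N-1))}\le\eta$, and put $\lambda:=2^{3p+2}\Lambda$. In both cases $\{\psi_j\ne0\}\subset O_j$. Hence these sets are disjoint and \eqref{psi} holds. The number of functions is at least $n/2\ge\frac12\beta(2^{-3p-2}\lambda)^{N/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)} and \textup{(iii)}]
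Let $\epsilon\in(0,1)$ and $W'<W$. Take $V$ and $\sB$ from Lemma~\ref{lem:assemble}, and then $D$ and $\eta$ from Lemma~\ref{lem:lower}. Whenever the latter lemma applies with $k$ functions, \eqref{down} gives
\[
\cN(\lambda)\ge i\big(\sD_{(1-\epsilon)W'\lambda^{N/p}+c_1k-C_*}\big).
\]
We may take $k=0$ for every large $\lambda$. Letting $\lambda\to\infty$, and then $\epsilon\to0$ and $W'\to W$, proves (i).

If $K\ge0$ and $0<\beta<\fd$, Lemma~\ref{lem:thin} allows $k\ge c_2\beta\lambda^{N/p}$ along a sequence. Hence
\[
\limsup_{\lambda\to\infty}\lambda^{-N/p}\cN(\lambda)\ge c(1-\epsilon)W'+c_0c_1c_2\beta.
\]
Letting $\epsilon\to0$, $W'\to W$ and $\beta\to\fd$ proves (iii) when $\fd>0$. For $\fd=0$, (iii) follows from (i).
\end{proof}

\begin{remark}[Other boundary conditions]
Let $X$ be a space of bounded, locally Lipschitz functions on $\Omega$ with $E(u)+\int|K||u|^p<\infty$. Suppose that $X\supset\Lip_c(\Omega)$, and that $\chi(u_1,\dots,u_n)\in X$ whenever $u_a\in X$ and $\chi$ is Lipschitz with $\chi(0)=0$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:cap} use no other property of $\Lip_c(\Omega)$. Both theorems therefore hold when $\cN$ and the heavy functions are defined with $X$. This covers the Neumann problem in an arbitrary open set.
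\end{remark}

\section{Applications}\label{sec:app}

We return to the weighted $p$-Laplacian, so that $M=L^{1/p}\mathrm{Id}$ and $W=\int(K_+/L)^{N/p}$. Condition (H) is assumed throughout.

\begin{example}[Power weights in an exterior domain]
Let $\Omega=\{|x|>1\}$, $1<p<N$ and $L=(|x|-1)^\alpha$ with $p-N<\alpha<p-1$. For $p<N$ this range contains both the degenerate and the singular weights of \cite[Section 6]{DHS}. The one-dimensional Hardy inequalities on $(1,2)$ and $(2,\infty)$ give
\[
\int_\Omega(|x|-1)^{\alpha-p}|u|^p\,dx\le CE(u).
\]
Applying Sobolev's inequality to $L^{1/p}u$, we obtain the hypothesis of Corollary~\ref{cor:clr} with $q=\frac{Np}{N-p}$ and $\sigma=L^{q/p}$. Hence
\[
\cN(\lambda)\le C(N,p,\alpha)\,\lambda^{N/p}\int_\Omega(K_+/L)^{N/p}\,dx\qquad\text{for all }\lambda>0.
\]
Together with Theorem~\ref{thm:main} (i), the corollary also shows that \eqref{weyl} holds in $[0,\infty]$ for every $K\in L^1_\loc(\Omega)$.
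\end{example}

\begin{example}[Weights in Lebesgue spaces]
Let $\Omega$ be arbitrary, $L^{-1}\in L^s(\Omega)$ and $K_+\in L^r(\Omega)$, where
\[
\frac1{p-1}\le s\le\infty,\qquad1<r<\infty,\qquad\frac1s+\frac1r=\frac pN.
\]
Then $p_s:=p/(1+1/s)$ lies in $[1,N)$. If $\varphi$ is $(\lambda,A)$-heavy and $O=\{\varphi>0\}$, Sobolev's inequality in $W^{1,p_s}$ gives
\[
|\{\varphi=1\}|^{1-1/r}\le C\|\nabla\varphi\|_{p_s}^p\le C\|L^{-1}\|_{L^s(O)}E(\varphi).
\]
Therefore $1\le C\lambda\|K_+\|_{L^r(A\cap O)}\|L^{-1}\|_{L^s(O)}$. Raising this to the power $N/p$ and summing by H\"older's inequality, we find
\[
\nu(\lambda;A)\le C\big(\lambda\|K_+\|_{L^r(A)}\|L^{-1}\|_{L^s(\Omega)}\big)^{N/p}.
\]
Thus $\fd=0$ and Weyl's law holds, with no restriction on $p$ in terms of $N$.
\end{example}

\begin{example}[Integrable radial weights in an annulus]
Let $\Omega=\{R_1<|x|<R_2\}$ with $0<R_1<R_2<\infty$, and suppose that
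\[
L\ge v(|x|),\qquad v,\ v^{1-p'}\in L^1(R_1,R_2),\qquad\int_\Omega K_+^Nv^{1-N}\,dx<\infty.
\]
We claim that Weyl's law holds. This includes $L=K=v(|x|)$, with no higher integrability of $v$ or $v^{1-p'}$, even locally.

Let $q:=\frac{Np}{N-1}$ and $\gamma:=q-\frac1{N-1}$, so that $(\gamma-1)p'=q$. Consider $f\ge0$ in $\Lip_c((R_1,R_2)\times\R^{N-1})$. Bound $f$ by $\int|\partial_rf|\,dr$ and $f^\gamma$ by each $\int|\partial_{y_j}f^\gamma|\,dy_j$. The Loomis--Whitney inequality for the product measure $v(r)\,dr\,dy$ then gives
\[
\int vf^q\le\Big(\int|\nabla f|\Big)^{\frac1{N-1}}\gamma\int vf^{\gamma-1}|\nabla f|.
\]
Apply H\"older's inequality to both factors and use a finite partition of unity on the sphere. For $\varphi\ge0$ in $\Lip_c(\Omega)$ and $O=\{\varphi>0\}$ we obtain
\[
\Big(\int_\Omega v\varphi^q\,dx\Big)^{p/q}\le C\Big(\int_Ov^{1-p'}\,dx\Big)^{\frac{p-1}N}\int_\Omega v\big(|\nabla\varphi|^p+\varphi^p\big)\,dx.
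\]
The term containing $\varphi^p$ can be absorbed on the left when $\int_Ov^{1-p'}$ is small. In a disjoint family this is the case for all but a bounded number of the sets $O$. If such a $\varphi$ is $(\lambda,A)$-heavy, H\"older's inequality yields
\[
1\le C\lambda^{N/p}\Big(\int_{A\cap O}K_+^Nv^{1-N}\,dx\Big)^{1/p}\Big(\int_Ov^{1-p'}\,dx\Big)^{1/p'}.
\]
Summation gives $\nu(\lambda;A)\le C+C\lambda^{N/p}\big(\int_AK_+^Nv^{1-N}\big)^{1/p}$. Hence $\fd=0$.
\end{example}

\begin{example}[Failure of Weyl's law under (A)]
For every $p$ and $N$, condition (A) and the finiteness of $W$ together do not imply Weyl's law. Let $\Omega=\{1<|x|<2\}$ and $a:=\frac1{p+N-1}$, so that $ap<1$ and $\frac1p<aN<1$. Fix $m\ge2$ with $m(aN-\frac1p)>\frac1{p'}$.

For $j\ge2$ put $b_j:=2^{-j}$ and $\epsilon_j:=b_j^m$, and take three consecutive intervals of length $\epsilon_j$ starting at $r=1+b_j$. On the first and third let $v=w=(\epsilon_j/b_j)^{p-1}$. On the second let $v=1$ and $w=\epsilon_j^{-ap}$. Elsewhere let $v=w=1$. Set $L=v(|x|)$ and $K=w(|x|)$.

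The functions $v^{1-p'}$, $w$ and $(w/v)^{N/p}$ are integrable on $(1,2)$, so (A) holds and $W<\infty$. Both weights are locally bounded and locally bounded away from zero, so the compactness theorem of \cite{DHS} applies.

Put $\ell_j:=(\epsilon_jb_j^{p-1})^{1/p}$. Multiply the trapezoidal function of $r$ on the three intervals by cutoff functions of disjoint spherical caps of radius $\ell_j$. With $C$ independent of $j$, this gives at least $C^{-1}\ell_j^{1-N}$ disjointly supported functions $\varphi$ with
\[
E(\varphi)\le Cb_j^{1-p}\ell_j^{N-1},\qquad\int_{\{\varphi=1\}}K\,dx\ge C^{-1}\epsilon_j^{1-ap}\ell_j^{N-1}.
\]
They are $(\Lambda_j,\Omega)$-heavy for $\Lambda_j:=2C^2\ell_j^{-p}\epsilon_j^{ap}\to\infty$. Consequently, for some $c'>0$,
\[
\Lambda_j^{-N/p}\cN(\Lambda_j)\ge\Lambda_j^{-N/p}\nu(\Lambda_j)\ge c'\epsilon_j^{\frac1p-aN}b_j^{1/p'}\to\infty.
\]
By Theorem~\ref{thm:main} (ii), $\fd=\infty$ for these weights.
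\end{example}

\begin{thebibliography}{99}

\bibitem{BeL} Y. Benyamini, J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis}, Vol. 1, Amer. Math. Soc., 2000.

\bibitem{BL} M. Sh. Birman, A. Laptev, The negative discrete spectrum of a two-dimensional Schr\"odinger operator, \emph{Comm. Pure Appl. Math.} 49 (1996), 967--997.

\bibitem{BS1} M. Sh. Birman, M. Z. Solomyak, Spectral asymptotics of nonsmooth elliptic operators I, II, \emph{Trudy Moskov. Mat. Obshch.} 27 (1972), 3--52; 28 (1973), 3--34.

\bibitem{BS2} M. Sh. Birman, M. Z. Solomyak, \emph{Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory}, Amer. Math. Soc. Transl. Ser. 2, 114, 1980.

\bibitem{Bo1} V. Bobkov, On Pleijel-type nodal domain bounds for the $p$-Laplacian, arXiv:2606.31305.

\bibitem{Bo2} V. Bobkov, Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist, arXiv:2604.01138.

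\bibitem{DHS} P. Dr\'abek, K. Ho, A. Sarkar, On the eigenvalue problem involving the weighted $p$-Laplacian in radially symmetric domains, arXiv:1805.03512.

\bibitem{DR} P. Dr\'abek, S. B. Robinson, Resonance problems for the $p$-Laplacian, \emph{J. Funct. Anal.} 169 (1999), 189--200.

\bibitem{FR} E. R. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978), 139--174.

\bibitem{FBP} J. Fern\'andez Bonder, J. P. Pinasco, Asymptotic behavior of the eigenvalues of the one-dimensional weighted $p$-Laplace operator, \emph{Ark. Mat.} 41 (2003), 267--280.

\bibitem{Fr} L. Friedlander, Asymptotic behavior of the eigenvalues of the $p$-Laplacian, \emph{Comm. Partial Differential Equations} 14 (1989), 1059--1069.

\bibitem{GP} J. Garc\'ia Azorero, I. Peral Alonso, Comportement asymptotique des valeurs propres du $p$-laplacien, \emph{C. R. Acad. Sci. Paris S\'er. I} 307 (1988), 75--78.

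\bibitem{GY} A. Grigor'yan, S.-T. Yau, Isoperimetric properties of higher eigenvalues of elliptic operators, \emph{Amer. J. Math.} 125 (2003), 893--940.

\bibitem{Gr} M. Gromov, Dimension, non-linear spectra and width, in: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{HI} \emph{Higher-order isocapacitary inequalities for the $p$-Laplacian on graphs}, preprint, arXiv:2612.48274.

\bibitem{JL} W. B. Johnson, J. Lindenstrauss, Extensions of Lipschitz mappings into a Hilbert space, \emph{Contemp. Math.} 26 (1984), 189--206.

\bibitem{KS} R. Kerman, E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} 36 (1986), 207--228.

\bibitem{LOT} J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, \emph{J. ACM} 61 (2014), Art. 37.

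\bibitem{LS} D. Levin, M. Solomyak, The Rozenblum--Lieb--Cwikel inequality for Markov generators, \emph{J. Anal. Math.} 71 (1997), 173--193.

\bibitem{LY} P. Li, S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{LMN} Y. Liokumovich, F. C. Marques, A. Neves, Weyl law for the volume spectrum, \emph{Ann. of Math.} 187 (2018), 933--961.

\bibitem{Mz} L. Mazurowski, A Weyl law for the $p$-Laplacian, arXiv:1910.11855.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{PAO} K. Perera, R. P. Agarwal, D. O'Regan, \emph{Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Amer. Math. Soc., 2010.

\bibitem{Ro} G. V. Rozenblum, The distribution of the discrete spectrum for singular differential operators, \emph{Dokl. Akad. Nauk SSSR} 202 (1972), 1012--1015.

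\bibitem{Ta} G. M. Tashchiyan, Classical formula for the asymptotic behavior of the spectrum of elliptic equations, degenerate on the boundary of the domain, \emph{Math. Notes} 30 (1981), 937--942.

\bibitem{VS} I. L. Vulis, M. Z. Solomyak, Spectral asymptotics of second-order degenerate elliptic operators, \emph{Math. USSR-Izv.} 8 (1974), 1343--1371.

\end{thebibliography}
\end{document}
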